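# A short proof of the existence of mean curvature flow with surgery in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lynch and Nguyen proved that every closed submanifold of Euclidean space of dimension $n\ge 8$ with $|A|^2<|H|^2/(n-2)$ admits a mean curvature flow with surgery that terminates after finitely many steps. We give a short proof based on the scalar maximum principle and classical comparison geometry. It needs no planarity estimate, no Stampacchia iteration, no neck continuation theorem and no theory of ancient solutions.

## 1. Introduction

Let $F:M^n\to\mathbb R^{n+m}$ be an immersion of a closed manifold, with second fundamental form $A$ and mean curvature vector $H$. Call a manifold *standard* if it is diffeomorphic to $S^n$, to $S^{n-1}\times S^1$, or to the mapping torus $S^{n-1}\tilde\times S^1$ of a reflection.

A *mean curvature flow with surgery* is a sequence of smooth mean curvature flows on consecutive time intervals. At the end of each interval, finitely many disjoint necks are each replaced by two caps (Section 3), and some standard components are discarded. The flow *terminates* when nothing is left.

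Put $c_n=\min\{\frac1{n-2},\frac4{3n}\}$, so that $c_n=\frac1{n-2}$ for $n\ge8$.

**Theorem 1.** *Let $n\ge5$, $m\ge1$, $\frac1{n-1}<c<c_n$, $a>0$ and $0<\varepsilon\le\varepsilon_0(n,m)$. There are $\omega,\Lambda>1$, depending only on these numbers, with the following property. Let $F_0:M^n\to\mathbb R^{n+m}$ be a closed immersion such that, for some $R>0$,*
$$|A|^2\le c|H|^2,\qquad |A|\le 1/R,\qquad |H|\ge a/R. \tag{1}$$
*Let $H_1\ge\omega/R$, $H_2=\Lambda H_1$ and $H_3=2H_2$. Then there is a mean curvature flow with surgery starting from $F_0$ that terminates after finitely many steps, and in which:*

1. *each smooth stage ends when $\max|H|$ first reaches $H_3$;*
2. *each surgery is performed on an $\varepsilon$-neck of radius $(n-1)/H_1$;*
3. *after surgery, the components that are kept have $|H|<H_2$;*
4. *$|A|^2\le c|H|^2$ holds throughout.*

Every closed immersion with $|A|^2<c_n|H|^2$ satisfies (1) for some $c,a,R$. Reversing the surgeries gives the topological classification.

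**Corollary 2.** *A closed connected manifold of dimension $n\ge5$ immersed with $|A|^2<c_n|H|^2$ is diffeomorphic to $S^n$ or to a finite connected sum of copies of $S^{n-1}\times S^1$ and $S^{n-1}\tilde\times S^1$.*

### Previous results

Andrews and Baker [AB] showed that $|A|^2\le c|H|^2$ is preserved for $c\le\frac4{3n}$. They also settled the case $c\le\frac1{n-1}$, in which no surgery is needed. Surgery for two-convex hypersurfaces is due to Huisken and Sinestrari [HS]. Haslhofer and Kleiner [HK] gave a shorter construction for embedded hypersurfaces, based on a noncollapsing property that is unavailable in higher codimension.

The result above is the main theorem of Lynch and Nguyen [LN, Theorems 1.1 and 8.1]. They needed stronger pinching for $n=5,6$, a restriction recently removed by Lynch [L]. Both papers rest on the same construction, which carries Naff's planarity estimate [Na1] through the surgeries and then follows [HS]. I know of no other proof. The canonical neighbourhood theorems of Naff [Na2] and Chow [Cho] concern smooth flows.

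### What is new

The contribution of this paper is the proof, which has three main ingredients.

- **A pointwise proof of the cylindrical estimate** (Lemma 6). We add a small multiple of $|\nabla A|^2/|H|^4$ to $|A|^2/|H|^2$. This produces a good term $-|\nabla^2A|^2$, which cannot vanish when the curvature is far from cylindrical. It replaces the planarity estimate, the planarity improvement theorem, the $L^p$ estimates and the Stampacchia iteration of [LN].
- **A surgery with only one delicate property** (Lemma 4). It does not increase $\max\{|A|^2/|H|^2,\frac1{n-1}\}$. Our gluing formula is simpler than that of [LN], and it needs no normal parametrization of necks.
- **Comparison geometry in place of neck continuation** (Lemma 7 and Section 5). The Ricci curvature controls $|\nabla\log|H||^2$, and this bounds curvature at bounded distance. It then suffices to cut along any maximal family of necks at the surgery scale.

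Several ideas are borrowed. The derivative estimates of Lemma 5 are those of [HS] and Nguyen [Ng], and we reprove them. Nguyen also obtained the cylindrical estimate for smooth flows by a blow-up argument. The commutator identity in Lemma 6 is used in integrated form in [Hu, HS, LN]. Bending a neck by $e^{-1/z}$ is due to Hamilton [Ha]. Finding a neck by splitting off a line between high and low curvature comes from Perelman [P] and [HK]. No result of [LN] is used.

## 2. Preliminaries

Where $H\ne0$, let $\nu=H/|H|$, $h=\langle A,\nu\rangle$ and $A^-=A-h\nu$. Let $\mathring h$ be the trace-free part of $h$. Put
$$b=\frac1{n-1},\qquad f=\frac{|A|^2}{|H|^2},\qquad u=\log|H|,\qquad w_k=\frac{|\nabla^kA|^2}{|H|^{2k+2}},$$
$$P=b|H|^2-|A|^2,\qquad Q=\frac4{3n}|H|^2-|A|^2,$$
$$\Box=\partial_t-\Delta,\qquad \mathcal L=|H|^{-2}\big(\Box-4\langle\nabla u,\nabla\,\cdot\,\rangle\big).$$
All balls and distances are intrinsic.

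### Evolution equations

The following formulas are in [AB]; see also [L, §3] for a short derivation of (3). We have $\partial_tg=-2\langle H,A\rangle$, $\nabla_tA=\Delta A+A*A*A$, $|\nabla H|^2\le\frac{n+2}3|\nabla A|^2$, and
$$\Box|H|^2=-2|\nabla H|^2+2|h|^2|H|^2,\tag{2}$$
$$\Box|A|^2\le-2|\nabla A|^2+2\big(|h|^4+4|\mathring h|^2|A^-|^2+2|A^-|^4\big),\tag{3}$$
$$\Box|\nabla^kA|^2\le-2|\nabla^{k+1}A|^2+C_k|\nabla^kA|\sum_{i+j+l=k}|\nabla^iA||\nabla^jA||\nabla^lA|.\tag{4}$$

Since $|\mathring h|^2=|h|^2-|H|^2/n$, the bracket in (3) is at most $|h|^2|A|^2-3Q|A^-|^2$. Hence, for $n\ge5$ and any number $\beta\le\frac4{3n}$,
$$\beta\,\Box|H|^2-\Box|A|^2\ge\tfrac12|\nabla A|^2+2|h|^2\big(\beta|H|^2-|A|^2\big)+6Q|A^-|^2 .$$
Where $Q>0$, take $\beta=\frac4{3n}$, then $\beta=b$, then $\beta$ equal to the value of $f$ at the point. This gives
$$\Box Q\ge\tfrac12|\nabla A|^2+2|h|^2Q,\qquad \Box P\ge\tfrac12|\nabla A|^2+2|h|^2P,\tag{5}$$
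$$\mathcal Lf\le-\tfrac12w_1-6\Big(\frac4{3n}-f\Big)\frac{|A^-|^2}{|H|^2}.\tag{6}$$
So on a closed smooth flow with $Q>0$ initially, $\min Q$ does not decrease and $\max f$ does not increase. Also $\Box Q\ge\frac32Q^2$, so the flow becomes singular in finite time.

### Standard facts

We use Toponogov's comparison and splitting theorems [CE] and the following three facts.

**(F1) Existence and smoothing** [AB]. The flow of a closed immersion exists as long as $|A|$ stays bounded. If $|A|\le K$ initially, then $|A|\le2K$ for a time $t_0(n)K^{-2}$. At the end of that time, $|\nabla^kA|\le C_kK^{k+1}$ for all $k$.

**(F2) Compactness** (see [Co]). A bound on $|A|$ makes balls of a definite radius graphical, and so bounds their volume and the injectivity radius from below. The theorems of Cheeger–Gromov and Arzelà–Ascoli then give the following statement. Let $(M_i,x_i)$ be complete connected pointed immersions. Suppose that for each $L$ the tensors $A,\dots,\nabla^kA$ are bounded on $B(x_i,L)$ independently of $i$. Then, after translations, a subsequence converges in the pointed $C^{k+1}$ sense to a complete immersion.

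**(F3) The sphere theorem** [AB]. A closed connected immersed manifold with $n\ge 5$, $H\ne0$ and $f\le b$ is diffeomorphic to $S^n$. This also follows quickly from our estimates, as the final remark shows.

Part (a) of the next lemma is due to B.-Y. Chen [Che].

**Lemma 3.** *(a) Every sectional curvature is at least $P/2$.*

*(b) A complete connected $C^5$ immersion with $H\ne0$ and $P\ge0$ that contains a geodesic line is a round cylinder $S^{n-1}(\rho)\times\mathbb R$.*

*Proof.* (a) In an orthonormal frame, the $n-1$ vectors $A_{11}+A_{22},A_{33},\dots,A_{nn}$ have sum $H$. By Cauchy–Schwarz and the Gauss equation,
$$b|H|^2\le\sum_j|A_{jj}|^2+2\langle A_{11},A_{22}\rangle\le|A|^2-2|A_{12}|^2+2\langle A_{11},A_{22}\rangle=|A|^2+2K(e_1,e_2).$$

(b) By (a) and the splitting theorem, whose usual proof applies to $C^4$ metrics, the manifold is a product $N\times\mathbb R$. Let $z$ be the coordinate on $\mathbb R$ and take $e_1=\partial_z$. Equality holds above for the plane $e_1\wedge e_2$, and likewise for $e_1\wedge e_3$. Hence $A$ is diagonal, $A_{jj}=bH$ for $j\ge2$, and $A_{11}=0$. That is, $A=b(g-dz^2)H$.

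Given $k$, choose $j\notin\{1,k\}$. The Codazzi equation gives $b\nabla_kH=\nabla_kA_{jj}=\nabla_jA_{kj}=0$. So $\nu$ is parallel and $\rho=(n-1)/|H|$ is constant. Differentiating shows that the vector $e=dF(e_1)$, the point $F+\rho\nu-ze$, and the span of $\nu$ and the tangent space are all constant. Thus $F$ is a local isometry into a round cylinder. By completeness it is a covering, and hence a diffeomorphism. ∎

## 3. The surgery

Let $X(\theta,z)=(\theta,z,0)\in\mathbb R^n\times\mathbb R\times\mathbb R^{m-1}$ parametrize the unit cylinder. An *$\varepsilon$-neck of radius $r$* is a smooth embedding $\psi:S^{n-1}\times[-1/\varepsilon,1/\varepsilon]\to M$ such that, after a rigid motion,
$$r^{-1}F\circ\psi=X+E,\qquad \|E\|_{C^6}\le\varepsilon.$$

**The model cap.** Let $v$ be the smooth function with $v=0$ for $z\le0$ and $v''=e^{-1/z}$ for $z>0$. Define $z_*>1$ by $v(z_*)=1$. The set
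$$\mathcal K=\{(x,z)\in\mathbb R^n\times\mathbb R:\ |x|^2+v(z)=1\}$$
is a smooth hypersurface, and $\mathcal K_+=\mathcal K\cap\{z\ge0\}$ is a disc. Its *tip* $(0,z_*)$ is umbilic with nonzero curvature, so $f=1/n$ there.

Away from the tip, $\mathcal K$ is parametrized by $Y(\theta,z)=(\rho(z)\theta,z,0)$ with $\rho=\sqrt{1-v}$. Its principal curvatures are
$$\lambda=\frac{-\rho''}{(1+\rho'^2)^{3/2}}\ \text{ (once)},\qquad \mu=\frac1{\rho(1+\rho'^2)^{1/2}}\ \text{ ($n-1$ times)}.$$
For $z>0$ we have $-\rho\rho''=\frac12v''+\rho'^2\in(0,1+\rho'^2]$. So $0<\lambda\le\mu$, and $P=\lambda(2\mu-\frac{n-2}{n-1}\lambda)>0$. Thus
$$f<b\quad\text{on }\mathcal K\cap\{z>0\}.\tag{7}$$

**Cutting and gluing.** Fix $\ell>z_*$ with $\operatorname{vol}\mathcal K_+<\frac12\ell\operatorname{vol}S^{n-1}$. Fix a smooth cutoff $\xi(z)$ equal to $1$ for $z\le\frac12$ and to $0$ for $z\ge1$. The *core* of a neck is the part where $|z|\le\ell$.

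*Surgery* removes the interior of the core and attaches a cap at each end. For the left cap, translate $z$ so that the left end of the core is $z=0$. The cap is $\mathcal K_+$, immersed by
$$r\,(Y+\xi E).$$
It is smoothly attached because $Y=X$ for $z\le0$. The right cap is defined symmetrically.

Reversing a surgery removes two parametrized discs and joins their boundaries by a cylinder, using those parametrizations. By the disc theorem [Hi, Ch. 8, §3], this either forms the connected sum of two components, or forms the connected sum of one component with $S^{n-1}\times S^1$ or $S^{n-1}\tilde\times S^1$. In particular, Theorem 1 implies Corollary 2.

Put $f_0=\frac12(\frac1n+b)$.

**Lemma 4.** *There are $\varepsilon_0\le\frac1{10}$ and $D\ge4n$, depending only on $n,m$, such that surgery on an $\varepsilon$-neck of radius $r$, with $\varepsilon\le\varepsilon_0$, has the following properties.*

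*(i) On the caps, $f\le\max\{b,\ \max_{\rm neck}f\}$.*

*(ii) On the neck and the caps, $D^{-1}\le r|H|\le D$ and $r^{k+1}|\nabla^kA|\le D$ for $k\le4$.*

*(iii) Each cap has intrinsic diameter at most $Dr$, and $f=1/n$ at its tip. On the neck, $f>f_0$. The distance from the core to either end of the neck exceeds $r/(2\varepsilon)>2Dr$. Each end has diameter at most $4r$.*

*(iv) The volume drops by at least $r^n/D$.*

*Proof.* Take $r=1$. The neck and the caps are $O(\varepsilon)$-close in $C^6$ to fixed models. So (ii)–(iv) hold if we choose first $D$ and then $\varepsilon_0$.

For (i), note that $f$ is a smooth function of the 2-jet of the immersion near the jets of $X$. On $0<z\le\frac12$ the new immersion is the old one plus $(\rho-1)\theta$. There $0\le v\le v'\le zv''$ and $v''\le z$. So the 2-jet of $(\rho-1)\theta$ is $\frac12v''\,(J+O(z))$, where $J$ is the jet whose only nonzero entry is $\partial_z^2=-\theta$.

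Adding $sJ$ to the jet of $X$ gives principal curvatures $(s,1,\dots,1)$. Then $f=(s^2+n-1)/(s+n-1)^2$, whose derivative at $s=0$ is $-2b^2$. By the mean value theorem,
$$f_{\rm new}-f_{\rm old}=v''\big(-b^2+O(z+\varepsilon)\big).$$
This is negative for $0<z\le z_0$ and small $\varepsilon$, where $z_0=z_0(n,m)>0$. On the compact set $\mathcal K\cap\{z\ge z_0\}$, (7) gives $f_{\rm new}<b$ once $\varepsilon$ is small. ∎

## 4. Estimates

Scale so that $R=1$. Run the smooth flow from $F_0$ for the time given by (F1), and call the end of this interval $t=0$. From now on $C$ denotes constants depending only on $n,m,c,a$. At $t=0$ we have $C^{-1}\le|H|\le C$, the lower bound coming from $\min Q$. We also have $w_k\le C$ for $k\le4$.

An *$H_1$-flow* is any continuation by finitely many smooth stages, each followed by surgery on disjoint $\varepsilon$-necks of radius
$$r=(n-1)/H_1$$
and by the removal of some components. Its *slices* are all the immersions that occur for $t\ge0$, including those between surgery and removal. We always assume that $H_1$ is large in terms of $n,m,c,a$.

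By (6) and Lemma 4(i), $f\le c$ on all slices. Hence $|H|^2/C\le Q\le|H|^2$. We will repeatedly use the following observation: a pointwise inequality holds on all slices if it holds at $t=0$, holds on each new cap, and is preserved by the smooth flow.

**Lemma 5 (derivative estimates).** *On every $H_1$-flow, $w_k\le C$ for $k\le4$.*

*Proof.* Let $W=|\nabla A|^2/Q$. By (4) and $\Box Q\ge0$,
$$\begin{aligned}\Box W&\le\frac{\Box|\nabla A|^2}Q+\frac{2\langle\nabla Q,\nabla|\nabla A|^2\rangle}{Q^2}-\frac{2|\nabla A|^2|\nabla Q|^2}{Q^3}\\&\le-\frac2Q\Big(|\nabla^2A|-\frac{|\nabla A||\nabla Q|}Q\Big)^2+C_0|\nabla A|^2\ \le\ C_0|\nabla A|^2.\end{aligned}\tag{8}$$
By (5), $\Box(W-NQ)\le0$ for $N\ge2C_0$. For large $N$ we also have $W\le NQ$ at $t=0$ and on new caps. Hence $w_1\le C$.

Together with (2), this gives $|\nabla u|\le C|H|$ and $|\Box u|\le C|H|^2$. So for every smooth function $\phi$,
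$$|\mathcal L\phi(u)|\le C\big(|\phi'(u)|+|\phi''(u)|\big).\tag{9}$$
Let $\chi=\chi(u)$, where $0\le\chi\le1$ and $|\chi'|,|\chi''|\le1$. Apply the product rule to $\chi^2w_k=(\chi^2e^{-(2k+2)u})\,|\nabla^kA|^2$, using (4) and (9). The cross term and the drift term are at most $C\chi\sqrt{w_kw_{k+1}}\le\chi^2w_{k+1}+Cw_k$. Therefore
$$\mathcal L(\chi^2w_k)\le-\chi^2w_{k+1}+Cw_k+C\sqrt{w_k}\sum_{i+j+l=k}\sqrt{w_iw_jw_l}.\tag{10}$$

Now let $2\le k\le4$ and suppose $w_j\le C$ for $j<k$. With $\chi=1$, (10) gives $\mathcal Lw_k\le C_1(w_k+1)$ and $\mathcal Lw_{k-1}\le-w_k+C$. So $Z=w_k+(C_1+1)w_{k-1}$ satisfies $\mathcal LZ\le C-Z$. Since $Z\le C$ at $t=0$ and on new caps, $Z\le C$ always. ∎

In particular,
$$\big|\nabla|H|^{-1}\big|\le C,\qquad |\partial_tg|+|\partial_tu|+|\partial_tf|\le C|H|^2.\tag{11}$$

**Lemma 6 (cylindrical estimate).** *For each $\eta>0$ there is $K_\eta=K_\eta(n,m,c,a)$ such that every $H_1$-flow with $H_1\ge K_\eta$ satisfies*
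$$P\ge-\eta|H|^2-K_\eta^2 .$$

*Proof.* **Step 1.** There is $\alpha>0$ such that
$$\mathcal E:=w_2+\frac{|A^-|^2}{|H|^2}\ge\alpha\qquad\text{wherever }\ b+\frac\eta2\le f\le c.\tag{12}$$
Indeed, by the Gauss and Ricci equations, $\nabla_i\nabla_jA_{kl}-\nabla_j\nabla_iA_{kl}$ is a homogeneous cubic polynomial $S(A)_{ijkl}$ in $A$. Clearly $|S(A)|\le2|\nabla^2A|$. By scaling and compactness, it suffices to show that $S(A)$ and $A^-$ cannot both vanish when $|H|=1$ and $b<f\le c$.

If $A^-=0$, the normal curvature vanishes. In an eigenbasis of $h$ we then have $|S(A)_{ijij}|=|\lambda_i\lambda_j(\lambda_i-\lambda_j)|$. If also $S(A)=0$, all nonzero eigenvalues are equal, so $f=1/k$ for an integer $k$. This is impossible, because $\frac1{n-1}<f<\frac1{n-2}$.

**Step 2.** For $k=1$, (10) reads $\mathcal L(\chi^2w_1)\le-\chi^2w_2+Cw_1$. By (6), we can fix $\kappa>0$ so small that $\kappa w_1\le\eta/2$ and
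$$\mathcal L(f+\kappa\chi^2w_1)\le-\kappa\chi^2\mathcal E\tag{13}$$
for every $\chi$ as above.

Let $u_0$ be an upper bound for $u$ at $t=0$. Choose a smooth nonincreasing function $\phi$ equal to $1+\eta$ on $(-\infty,u_0]$ and to $b+\eta$ on $[u_1,\infty)$. By (9), taking $u_1$ large and $\phi$ slowly varying ensures $|\mathcal L\phi(u)|\le\kappa\alpha$. Take $\chi=1$ on $(-\infty,u_1]$ and $\chi=0$ on $[u_1+10,\infty)$. We claim that
$$\Phi:=f+\kappa\chi^2w_1-\phi(u)\le0$$
on all slices. This holds at $t=0$.

At a point where $\Phi>0$ we have $f>b+\eta/2$. If $u\le u_1$ there, then (12) and (13) give $\mathcal L\Phi\le-\kappa\alpha+\kappa\alpha=0$. If $u>u_1$, then $\phi(u)$ is locally constant and (13) gives $\mathcal L\Phi\le0$. So the smooth flow preserves $\Phi\le0$.

If $H_1$ is large enough, then $u\ge u_1+10$ on every surgery neck and every new cap, by Lemma 4(ii). There $\Phi=f-b-\eta$. So surgery also preserves $\Phi\le0$, by Lemma 4(i).

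Thus $P\ge-\eta|H|^2$ where $u\ge u_1$. Elsewhere $P\ge-|H|^2\ge-e^{2u_1}$. ∎

We use Lemma 6 in the following form. Given $\Lambda$ and $\delta>0$, for all sufficiently large $H_1$,
$$|H|\le2\Lambda H_1\quad\Longrightarrow\quad P\ge-\delta H_1^2.\tag{14}$$
To see this, take $\eta=\delta/(8\Lambda^2)$.

**Lemma 7 (bounded curvature at bounded distance).** *Suppose an $H_1$-flow satisfies $P\ge-H_1^2$ on all slices. Let $p,q$ be points of one slice with $|H(q)|=H_1$ and $d(p,q)\le L/H_1$. Then $|H(p)|\le C_LH_1$, where $C_L$ depends only on $L,n,m,c,a$.*

*Proof.* Rescale so that $H_1=1$.

**Step 1.** Let $N=2C_0+2$ and $G=W-NP$. By (5), (8) and $P\ge-1$,
$$\Box G\le-|\nabla A|^2+2N|h|^2=-Q(G+NP)+2N|h|^2\le Q(C-G).$$
At $t=0$ and on new caps we have $|H|\le C$, and hence $G\le C$. So $G\le C$ always. Since $|\nabla u|^2\le CW$, Lemma 3(a) gives
$$\operatorname{Ric}\ge\big(C^{-1}|\nabla u|^2-C\big)g.\tag{15}$$

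**Step 2.** By (11), there is a constant $\sigma\in(0,1)$ such that, for every $x$, $|H|$ is within a factor $2$ of $|H(x)|$ on $B(x,2\sigma/|H(x)|)$. By (F2), $\operatorname{vol}B(q,\sigma)\ge1/C$.

Up to a null set, $B(q,\sigma)$ is the image under $\exp_p$ of a set of vectors of length at most $L+1$ lying inside the cut locus. The Jacobian of $\exp_p$ is therefore at least $1/C_L$ at one of these vectors. Let $\gamma:[0,s_1]\to M$ be the corresponding unit speed geodesic. Let $j(s)$ be the logarithm of the Jacobian at $s\gamma'(0)$, so that $j(s_1)\ge-C_L$.

The function $y=j'+(n-1)/s$ is the Laplacian of $d(p,\cdot)$ along $\gamma$. It satisfies the Riccati inequality $y'+y^2/(n-1)\le-\operatorname{Ric}(\gamma',\gamma')$. Hence $(s^2j')'\le-s^2\operatorname{Ric}(\gamma',\gamma')$. Integrating twice gives
$$j(s_1)\le-\int_0^{s_1}s\Big(1-\frac s{s_1}\Big)\operatorname{Ric}(\gamma',\gamma')\,ds.$$
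Write $u(s)=u(\gamma(s))$. By (15),
$$\int_0^{s_1}s\Big(1-\frac s{s_1}\Big)u'(s)^2\,ds\le C_L.$$

Let $\Gamma=|H(p)|$, and assume $\Gamma>4$. Along $\gamma$ we have $|H|\ge\Gamma/2$ for $s\le\sigma/\Gamma$, and $|H|\le2$ for $s\ge s_1-\sigma$. So $I=[\sigma/\Gamma,\ s_1-\sigma]$ is a nonempty interval. On it, $1-s/s_1\ge\sigma/(L+1)$. By Cauchy–Schwarz,
$$\Big(\log\frac\Gamma4\Big)^2\le\Big(\int_I|u'|\,ds\Big)^2\le\int_Is\,u'^2\,ds\int_I\frac{ds}s\le C_L\log\frac{(L+1)\Gamma}\sigma.$$
This bounds $\Gamma$. ∎

To produce necks that are close to a cylinder in $C^6$, we need one more derivative than Lemma 5 gives. It is available away from recent caps.

**Lemma 8.** *Let $x$ be a point of an $H_1$-flow at time $T$, before any surgery at that time. If $H_1/2\le|H(x)|\le2H_1$ and $f>f_0$ on $B(x,3Dr)$, then $|\nabla^5A(x)|\le Cr^{-6}$.*

*Proof.* Since $H_1$ is large, (F1) gives $T\ge r^2$. Rescale so that $r=1$. By (11) there is a constant $\tau\in(0,1)$ with the following property. Suppose a point is unaffected by surgery during a time interval of length at most $\tau$, and has $|H|\le D$ at one moment of it. Then on that interval $|H|\le2D$, the value of $f$ varies by at most $f_0-1/n$, and lengths of tangent vectors vary by a factor of at most $2$.

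So, while a cap is intact and of age at most $\tau$, each of its points lies within distance $2D$ of its tip, where $f\le f_0$. By Lemma 4(iii), such a cap cannot meet the core of a later surgery neck. Hence every cap stays intact until age $\tau$, unless it is discarded whole.

Choose a ball $B$ about $x$, of definite radius less than $1$, that is graphical and has $|H|\le D$. By the hypothesis on $f$, no point of $B$ comes from a cap of age at most $\tau$. The flow is therefore smooth on $B\times[T-\tau,T]$. By Lemma 5, it has $|\nabla^kA|\le C$ there for $k\le4$.

Take a cutoff $\zeta$ that vanishes near the parabolic boundary of this set, with $\zeta(x,T)=1$ and $|\partial_t\zeta|+|\nabla\zeta|+|\nabla^2\zeta|\le C$. By (4),
$$\Box\big(\zeta^2|\nabla^5A|^2+N|\nabla^4A|^2\big)\le C$$
for a large constant $N$. The maximum principle finishes the proof. ∎

## 5. Cutting along a maximal family of necks

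**Lemma 9 (long geodesics lie in necks).** *Fix $\varepsilon\le\varepsilon_0$. Let $M_i'$ be obtained from a closed immersion $M_i$ by surgery on a family $\mathcal N_i$ of disjoint $\varepsilon$-necks, with radii bounded above independently of $i$. Let $x_i\in M_i'$ be midpoints of minimizing geodesics whose lengths tend to infinity. Suppose that $P\ge-o(1)$ on $M_i'$. Suppose also that, for each $L$, the quantities $|H|^{-1},|A|,\dots,|\nabla^4A|$ are uniformly bounded on $B(x_i,L)$. Then the following hold along a subsequence.*

*(a) $(M_i',x_i)$ converges in $C^5$ to a round cylinder of some radius $\rho$. For each $L$ and large $i$, the ball $B(x_i,L)$ is also a ball of $M_i$ and is disjoint from the necks of $\mathcal N_i$.*

*(b) Suppose that for each $L$, $|\nabla^5A|$ is also bounded on $B(x_i,L)$ uniformly for large $i$. Then for large $i$, $M_i$ contains an $\varepsilon$-neck of radius $\rho$ disjoint from those of $\mathcal N_i$.*

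*Proof.* By (F2), a subsequence converges in $C^5$ to a complete immersion with $H\ne0$ and $P\ge0$ that contains a line. By Lemma 3(b), the limit is a cylinder. Thus $f\to b$ on each $B(x_i,L)$, so the distance from $x_i$ to the nearest tip tends to infinity. Every point of a cap, or of what remains of a neck of $\mathcal N_i$, lies within bounded distance of a tip. This proves (a).

For large $i$, a region of $M_i$ around $x_i$ is a normal graph over the part $|z|\le\rho/\varepsilon+1$ of the limit cylinder. The graph functions tend to zero in $C^1$. Under the hypothesis of (b) they are bounded in $C^7$, so they tend to zero in $C^6$. ∎

The next proposition shows that a maximal family of necks separates high curvature from low curvature. Maximal families exist and are finite, because each neck has volume at least a fixed multiple of $r^n$.

**Proposition 10.** *There is $\Lambda\ge D$, depending only on $n,m,c,a,\varepsilon$, such that the following holds when $H_1$ is large in terms of these numbers. Consider an $H_1$-flow with $|H|\le2\Lambda H_1$ up to the end of a smooth stage. Perform surgery there on a maximal family of disjoint $\varepsilon$-necks of radius $r$. Then every resulting component with $\max|H|\ge\Lambda H_1$ has $\min|H|\ge H_1/\Lambda$.*

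*Proof.* Suppose not. Then for each integer $\Lambda=i\ge D$ there are counterexamples with $H_1$ arbitrarily large. By (14), we can choose one with $P\ge-H_1^2/i$ on all slices, including the slice $M_i'$ obtained by the final surgery. Rescale it so that $H_1=1$.

Some component of $M_i'$ contains points $p_i,y_i$ with $|H(p_i)|\ge i$ and $|H(y_i)|<1/i$. On a minimizing geodesic between them, choose $x_i$ with $|H(x_i)|=1$.

By Lemma 7 and (11), both $|H|$ and $|H|^{-1}$ are bounded on each $B(x_i,L)$ independently of $i$. In particular, $d(x_i,p_i)\to\infty$ and $d(x_i,y_i)\to\infty$. Lemma 5 bounds four derivatives of $A$ on these balls.

Lemma 9(a) therefore applies, and the limit cylinder has $|H|=1$ and radius $r$. So for each $L$ and large $i$, Lemma 8 applies at every point of $B(x_i,L)$. Lemma 9(b) now gives a further $\varepsilon$-neck of radius $r$, contradicting maximality. ∎

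It remains to identify the components of high curvature.

**Proposition 11.** *For every $\Theta>1$ there is $\delta=\delta(n,m,\Theta)>0$ such that every closed connected immersed manifold with $\Theta^{-1}\le|H|\le\Theta$ and $f\le b+\delta$ is standard.*

*Proof.* Call a sequence $M_i$ of closed connected immersions *admissible* if $|H|$ and $|H|^{-1}$ are uniformly bounded and $\max f\le b+o(1)$. We must show that $M_i$ is then standard for large $i$.

Run the smooth flow for a fixed short time. By (F1) and the monotonicity of $\min Q$ and $\max f$, the sequence stays admissible and its diameters change by bounded factors. So we may assume that all derivatives of $A$ are uniformly bounded.

**Step 1. If the diameters are bounded, then $M_i\cong S^n$ for large $i$.** By (F2), every subsequence has a further subsequence converging smoothly to a closed immersion with $H\ne0$ and $f\le b$. The limit is diffeomorphic to $S^n$ by (F3), and so are the $M_i$ close to it.

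**Step 2. In general, $M_i$ can be cut into spheres.** Perform surgery on a maximal family of disjoint $\varepsilon_0$-necks in $M_i$, now allowing all radii. These cuts serve only to identify $M_i$ and are not part of the flow. By Lemma 4(ii), the radii lie in a fixed compact subset of $(0,\infty)$, so the family is finite.

Call the resulting components *pieces*. By Lemma 4(i) and (ii), any sequence of pieces, one for each $i$, is admissible and has four derivatives of $A$ bounded. The diameters of the pieces are uniformly bounded, since otherwise Lemma 9 would give a further neck. By Step 1, for large $i$ every piece is diffeomorphic to $S^n$.

**Step 3. For large $i$, no piece has three caps.** Suppose a piece has tips $p_1,p_2,p_3$, and join them by minimizing geodesics. The cap at $p_j$ and the adjoining half-neck, of radius $r_j$, form a disc. These three discs are disjoint.

The two sides of the triangle that leave $p_j$ cross the boundary of its disc at points $y,y'$. By Lemma 4(iii),
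$$d(y,y')\le4r_j,\qquad d(p_j,y),\ d(p_j,y')\ge\frac{r_j}{2\varepsilon_0}\ge5r_j.$$
So the comparison angle of $y\,p_j\,y'$ at $p_j$, in a Euclidean or hyperbolic plane, is at most $2\arcsin\frac25<\frac\pi3$.

By Lemma 3(a), the sectional curvatures are at least $-k_i$, where $0<k_i\to0$. By Toponogov's monotonicity of comparison angles, the comparison triangle of $p_1p_2p_3$ in the plane of curvature $-k_i$ has all three angles at most $2\arcsin\frac25$. But its sides are bounded and $k_i\to0$, so its angle sum tends to $\pi$. This is a contradiction for large $i$.

Thus the pieces are copies of $S^n$, joined by the necks in a chain or in a cycle. Reversing the surgeries gives $S^n$ in the first case, and $S^{n-1}\times S^1$ or $S^{n-1}\tilde\times S^1$ in the second. ∎

## 6. Proof of Theorem 1

Take $\Lambda$ from Proposition 10, and take $\delta$ from Proposition 11 with $\Theta=2\Lambda$. Choose $\omega$ so large that, for $H_1\ge\omega$, Proposition 10 applies and (14) holds with $\delta/\Lambda^2$ in place of $\delta$.

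Run the smooth flow until $\max|H|=H_3=2\Lambda H_1$. This happens in finite time, by (5), (F1) and $f\le c$. Perform surgery on a maximal family of disjoint $\varepsilon$-necks of radius $(n-1)/H_1$. On these necks and on the new caps, $|H|<H_2$, because $\Lambda\ge D$.

Discard every component with $\max|H|\ge H_2$. There is at least one, since a point with $|H|=H_3$ survives the surgery. By Proposition 10 and (14), each discarded component satisfies
$$H_1/\Lambda\le|H|\le2\Lambda H_1,\qquad f=b-\frac P{|H|^2}\le b+\delta.$$
After rescaling, Proposition 11 shows that it is standard. The remaining components have $|H|<H_2$. Restart the flow from them and repeat. At every step we have an $H_1$-flow with $|H|\le2\Lambda H_1$, so the same constants apply. Statements 1–3 hold by construction, and statement 4 was shown at the start of Section 4.

The smooth flow decreases volume, and each surgery decreases it by at least $r^n/D$. So there are finitely many surgeries. Each surgery adds at most one component, and each step discards at least one. Hence nothing is left after finitely many steps. ∎

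**Remark (a proof of (F3)).** The published proof of (F3) uses Stampacchia iteration, but this too can be avoided. Start the smooth flow from a closed connected immersion with $H\neq0$ and $f\le b$.

By (6) and the strong maximum principle, either $f<b$ at positive times, or there is a time at which $f\equiv b$, $\nabla A\equiv0$ and $A^-\equiv0$. In the second case $S(A)=0$, so by Step 1 of Lemma 6 the kernel of $A$ is one-dimensional. The kernel is parallel, so geodesics tangent to it are straight lines in $\mathbb R^{n+m}$. This is impossible on a closed immersion.

So we may assume $f\le c'<b$. The interval $(1/n,c']$ contains no reciprocal of an integer. Hence the proof of Lemma 6 applies to the smooth flow with $1/n$ and $c'$ in place of $b$ and $c$. It shows that $f\to1/n$ as $|H|\to\infty$.

Rescale at points of maximal curvature as the singular time approaches. By Lemma 5, (11) and (F2), a subsequence converges to a complete totally umbilic immersion with $H\ne0$, that is, to a round sphere. Hence $M\cong S^n$.
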